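# An elementary proof of Knudson's vanishing theorem for $SL_n(k[[T]])$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knudson's theorem states that $H^2_{\rm cts}(SL_n(k[[T]]),k)=0$ for $n\ge3$ when $k$ is a finite field or a number field. We give a short proof by carrying out Gaussian elimination inside a central extension. The proof gives vanishing at every finite level. The original statement needs exactly three exceptions, which we identify.

## 1. Introduction

All coefficients are trivial modules. As in [K1],
$$H^2_{\rm cts}(SL_n(k[[T]]),k)=\varinjlim_l H^2\big(SL_n(k[T]/(T^l)),k\big),$$
where the terms on the right are cohomology groups of abstract groups. Call $(n,k)$ *exceptional* if it is $(3,\mathbb F_2)$, $(3,\mathbb F_4)$ or $(4,\mathbb F_2)$.

**Theorem.** *Let $k$ be a finite field or a number field, and let $n\ge3$. If $(n,k)$ is not exceptional, then*
$$H^2\big(SL_n(k[T]/(T^l)),k\big)=0\quad\text{for all } l\ge1,$$
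*and hence $H^2_{\rm cts}(SL_n(k[[T]]),k)=0$. If $(n,k)$ is exceptional, then $H^2_{\rm cts}(SL_n(k[[T]]),k)\ne0$.*

Theorem 5.5 of the arXiv version of [K1] asserts the continuous vanishing with no exceptions. Its proof uses the equality $H_2(SL_n(k[t]),\mathbb Z)=K_2(k[t])$, which fails for the exceptional pairs. We therefore prove Knudson's statement in every case in which it is true.

### Previous proofs

I know of two routes to the theorem.

1. Knudson [K1] (see also [K4]) embeds the continuous cohomology in $H^2(SL_n(k[t]),k)$. This uses relative completion, the lower central series of the congruence subgroup of $SL_n(k[t])$ [K3], and a comparison of spectral sequences. He then applies homotopy invariance of the homology of $SL_n$ [K2], or stability and the fundamental theorem of $K$-theory, and finally the known results on $K_2(k)$.

2. Knudson remarks that for $n\ge5$ one can instead combine homological stability with the computation of $K_2(k[T]/(T^l))$, for which see Dennis–Stein [DS2] and Graham [Gr]. To treat smaller $n$ this way, one uses the structure of the unstable $K_2$ of a local ring [S, KMS] and the Schur multipliers of Steinberg groups [KS].

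### What is new

The contribution is a direct proof, common to both kinds of field and all $n\ge3$, together with the corrected statement. It uses no completions, spectral sequences or homotopy invariance, and no theorem on $K_2$ or stability for any ring involving $T$.

The main simplification is to work only with the middle factor of the Gauss decomposition in the given extension. Three short computations give three identities for this factor (Lemma 2). These force it to depend only on the underlying matrix (Lemma 3). The congruence subgroup then lifts to a normal subgroup (Lemma 4). This replaces the Bruhat decomposition and the calculus of Steinberg symbols over $k[T]/(T^l)$.

The underlying ideas are classical. Lemma 1 is Steinberg's method of lifting by commutators [St1], [Mi, §5]. Relations (S0)–(S2) below are those of the Dennis–Stein symbols [DS1, KMS]. The triangular form of the subgroup in Lemma 4 follows Stein [S]. Everything we need from these ideas is proved here.

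### What is quoted

We use two textbook facts [B, IV.3 and III.10]. First, $H^2$ classifies central extensions. Second, for a finite group and coefficients of characteristic $p$, restriction to a Sylow $p$-subgroup is injective. For finite fields the vanishing proof needs nothing else.

For number fields we need one fact about the constant group $SL_n(k)$. Let $St_n(k)$ be the group with generators $x_{ij}(a)$, $a\in k$, and the relations (R) of Lemma 1.

**Fact** (Matsumoto [Ma], Garland [Ga]). *For a number field $k$ and $n\ge3$, the kernel of $St_n(k)\to SL_n(k)$ is $K_2(k)$, and this is a torsion group.*

Both earlier routes also use this fact. It cannot be avoided, because the theorem implies Garland's result: the group $H^2(SL_n(k),k)=\operatorname{Hom}(K_2(k),k)$ is a direct summand of the continuous cohomology. We use it only for the case $l=1$.

### Notation

In §§2–5, $R$ is a commutative local ring with maximal ideal $\mathfrak m$ and residue field $k$. We assume that $n\ge3$ and that $(n,k)$ is not exceptional. We fix a central extension
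$$1\to A\to E\to SL_n(R)\to1 .$$
We write $[x,y]=xyx^{-1}y^{-1}$. The elementary matrices $e_{ij}(a)$ generate $SL_n(R)$, by row reduction.

## 2. Lifting elementary matrices

**Lemma 1.** *The $e_{ij}(a)$ have lifts $x_{ij}(a)\in E$ satisfying*
$$
\begin{aligned}
x_{ij}(a)x_{ij}(b)&=x_{ij}(a+b),\\
[x_{im}(a),x_{mj}(b)]&=x_{ij}(ab)&&(i\ne j),\\
[x_{ij}(a),x_{rs}(b)]&=1&&(j\ne r,\ i\ne s).
\end{aligned}\tag{R}
$$
*A lift of a monomial matrix conjugates the $x_{ij}(a)$ exactly as that matrix conjugates the $e_{ij}(a)$.*

*Proof.* For $g,h\in SL_n(R)$, let $g\star h\in E$ be the commutator of lifts of $g$ and $h$. It does not depend on the lifts, so it is compatible with conjugation. On the centralizer $C(g)$, the map $h\mapsto g\star h$ is a homomorphism to $A$. It therefore kills commutators of elements of $C(g)$.

If $n=3$, fix a unit $t$ such that $t^3-1$ is a unit. This is possible because $k\ne\mathbb F_2,\mathbb F_4$.

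*Step 1: $e_{ij}(a)\star e_{rs}(b)=1$ when $j\ne r$ and $i\ne s$.* Relabel so that $(i,j)=(1,2)$. If there is an index $m\notin\{1,2,r,s\}$, then $e_{rs}(b)=[e_{rm}(b),e_{ms}(1)]$ is a commutator in $C(e_{12}(a))$, and we are done. Up to relabelling, three cases remain.

* Suppose $n=3$ and $(r,s)$ is $(1,3)$ or $(3,2)$. The matrix $d=\operatorname{diag}(t,t,t^{-2})$ centralizes $e_{12}(a)$, and $[d,e_{rs}(b)]=e_{rs}((t^{\pm3}-1)b)$. So every $e_{rs}(b)$ is again a commutator in the centralizer.

* Suppose $n=4$, $(r,s)=(3,4)$ and $|k|>3$. Argue in the same way with $\operatorname{diag}(v,v,1,v^{-2})$, where $v$ and $v^2-1$ are units.

* Suppose $n=4$, $(r,s)=(3,4)$ and $k=\mathbb F_3$. Put $\beta(a,b)=e_{12}(a)\star e_{34}(b)$. Conjugating $e_{12}(a)\star e_{14}(1)=1$ by $e_{31}(b)$ and expanding gives
$$1=\big(e_{12}(a)e_{32}(ab)\big)\star\big(e_{14}(1)e_{34}(b)\big)=\beta(a,b)\cdot\big(e_{32}(ab)\star e_{14}(1)\big).$$
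Thus $\beta(a,b)=\beta(b,a)$. Conjugation by the permutation matrix of $(13)(24)$ gives $\beta(a,b)=\beta(b,a)^{-1}$. Hence $\beta(2a,b)=1$ for all $a,b$, and $2$ is a unit.

*Step 2: the lift $\gamma_m(a,b)=e_{im}(a)\star e_{mj}(b)$ of $e_{ij}(ab)$ depends only on $i$, $j$ and $ab$.* By Step 1 and the identity $[xx',y]=x[x',y]x^{-1}[x,y]$, we have
$$\gamma_m(a+a',b)=\gamma_m(a,b)\gamma_m(a',b).$$

Suppose $n=3$, so that $m$ is determined by $i$ and $j$. For fixed $b$, the map $f(a)=\gamma_m(a,b)\gamma_m(ab,1)^{-1}$ is a homomorphism $R\to A$. Conjugate by the diagonal matrix with $t^2$ in position $i$ and $t^{-1}$ elsewhere. This gives $f(a)=f(t^3a)$. So $f((t^3-1)a)=1$ for all $a$, and $f$ is trivial.

Suppose $n\ge4$, and let $i,m,r,j$ be distinct. Let $x,y,z$ lift $e_{im}(a),e_{mr}(b),e_{rj}(c)$. By Step 1, $x$ commutes with $z$, and $[y,z]$ commutes with both $[x,y]$ and $[[x,y],z]$. Hence
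$$x[y,z]x^{-1}=[[x,y]y,z]=[[x,y],z]\,[y,z].$$
This says that $\gamma_m(a,bc)=\gamma_r(ab,c)$. Consequently $\gamma_m(a,b)=\gamma_r(ab,1)=\gamma_m(ab,1)$.

Now put $x_{ij}(a)=\gamma_m(a,1)$. The two steps give (R). The last assertion follows by conjugating the formula $x_{ij}(ab)=e_{im}(a)\star e_{mj}(b)$. ∎

## 3. The middle factor

Let $U^+$ and $U^-$ be the subgroups generated by the $x_{ij}(a)$ with $i<j$ and with $i>j$, respectively. By (R), each element of $U^\pm$ can be collected into an ordered product with one factor for each position $(i,j)$. The image matrix determines these factors. So $U^\pm$ map isomorphically onto the two unitriangular groups.

Let $D\subset E$ be the full preimage of the diagonal group. It normalizes $U^\pm$, by Lemma 1.

If $g=ydz$ with $y\in U^-$, $d\in D$ and $z\in U^+$, then the image of $g$ determines $y$ and $z$, by uniqueness of the Gauss decomposition of a matrix. So the *middle factor* $\mu(g)=d$ is well defined on $U^-DU^+$. It satisfies
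$$\mu(ygz)=\mu(g),\qquad \mu(dg)=d\,\mu(g)\qquad(y\in U^-,\ z\in U^+,\ d\in D).$$

Let $i<j$ and $ab\in\mathfrak m$, and put $u=1-ab$. We have the matrix identity
$$\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-b&1\end{pmatrix}=\begin{pmatrix}1&0\\-b/u&1\end{pmatrix}\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}\begin{pmatrix}1&a/u\\0&1\end{pmatrix}.$$
Accordingly, define $h_{ij}(a,b)\in D$ by
$$x_{ij}(a)\,x_{ji}(-b)=x_{ji}(-b/u)\;h_{ij}(a,b)\;x_{ij}(a/u).\tag{1}$$
If $d\in D$ lifts $\operatorname{diag}(d_1,\dots,d_n)$, then conjugating (1) gives
$$d\,h_{ij}(a,b)\,d^{-1}=h_{ij}(va,\,b/v),\qquad v=d_i/d_j.\tag{2}$$
Every unit $v$ occurs here, since $n\ge3$.

The image of $h_{ij}(a,b)$ depends only on $ab$. We want the same to be true in $E$. The obstruction is
$$s_{ij}(a,b)=h_{ij}(a,b)\,h_{ij}(1,ab)^{-1}\in A .$$
In formulas involving $s_{ij}$ we write $A$ additively.

**Lemma 2.** *Each $s=s_{ij}$ satisfies*
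$$
\begin{aligned}
&\text{(S0)}&s(1,a)&=s(a,1)=0&&(a\in\mathfrak m),\\
&\text{(S1)}&s(ab,c)&=s(a,bc)+s(b,ac)&&(abc\in\mathfrak m),\\
&\text{(S2)}&s(a,b+c-abc)&=s(a,b)+s(a,c)&&(ab,ac\in\mathfrak m).
\end{aligned}
$$

*Proof.* Write $x=x_{ij}$, $y=x_{ji}$ and $h=h_{ij}$.

(S0) By definition $s(1,a)=0$. The element $w=x(1)y(-1)x(1)$ lifts a monomial matrix, and Lemma 1 gives $x(c)w=wy(-c)$ and $y(c)w=wx(-c)$. Therefore
$$y(1)\cdot x(a)y(-1)\cdot x(1)=y(1)x(a-1)w=w\,x(-1)y(1-a)=x(1)y(-a).$$
Applying $\mu$ gives $h(a,1)=h(1,a)$.

(S1) Any pair $i<j$ lies in an increasing triple of indices, which we call $1,2,3$. Put $u=1-abc$. We compute the middle factor of
$$g=x_{12}(a)\,x_{23}(b)\,x_{31}(-c)$$
in two ways. Moving $x_{31}(-c)$ to the left by (R) gives
$$g=x_{31}(-c)x_{32}(ac)\cdot x_{12}(a)x_{21}(-bc)\cdot x_{23}(b),$$
so $\mu(g)=h_{12}(a,bc)$. Moving $x_{12}(a)$ to the right instead, and then using (1), gives
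$$
\begin{aligned}
g&=x_{23}(b)\cdot x_{13}(ab)x_{31}(-c)\cdot x_{32}(ac)\,x_{12}(a)\\
&=x_{23}(b)\,x_{31}(-c/u)\;d\;x_{13}(ab/u)\,x_{32}(ac)\,x_{12}(a),
\end{aligned}
$$
where $d=h_{13}(ab,c)$. By (R), we have $x_{23}(b)x_{31}(-c/u)\in U^-x_{23}(b)$ and $x_{13}(ab/u)x_{32}(ac)\in x_{32}(ac)U^+$. Hence
$$\mu(g)=\mu\big(x_{23}(b)\,d\,x_{32}(ac)\big)=d\,\mu\big(x_{23}(b/u)x_{32}(ac)\big)=d\,h_{23}(b,ac)^{-1}.$$
The last equality holds because (1) rearranges to
$$x_{23}(b/u)x_{32}(ac)=h_{23}(b,ac)^{-1}x_{32}(ac/u)x_{23}(b).$$
Comparing the two answers, we get
$$h_{13}(ab,c)=h_{12}(a,bc)\,h_{23}(b,ac).$$
Dividing by the same identity for the triple $(1,1,abc)$ gives
$$s_{13}(ab,c)=s_{12}(a,bc)+s_{23}(b,ac).$$
The cases $b=1$ and $a=1$ show that $s_{12}=s_{13}=s_{23}$, and (S1) follows.

(S2) Put $u=1-ab$, and choose $d\in D$ with $d_i/d_j=u^{-1}$. Multiply (1) on the right by $y(-uc)$ and apply $\mu$. With (2), this gives
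$$h(a,b+uc)=h(a,b)\,h(a/u,uc)=h(a,b)\cdot d\,h(a,c)\,d^{-1}.\tag{3}$$
The triple $(1,ab,ac)$ has the same $u$ as $(a,b,c)$, so (3) holds for it with the same $d$. Dividing the two identities gives (S2). ∎

We record some formal consequences. Taking $c=1$ in (S1) gives $s(a,b)=-s(b,a)$, and (S2) gives $s(a,0)=0$. Iterating (S1) and (S2) gives, for $ab\in\mathfrak m$ and $N\ge1$,
$$s(a^N,b)=N\,s(a,a^{N-1}b),\tag{4}$$
$$N\,s(a,b)=s\Big(a,\frac{1-(1-ab)^N}{a}\Big).\tag{5}$$
The fraction in (5) is to be read as an integer polynomial in $a$ and $b$.

## 4. The obstruction vanishes

**Lemma 3.** *Let $k$ be a finite field or a number field, $R=k[T]/(T^l)$ and $A=k$. Then each $s=s_{ij}$ is zero.*

*Proof.* We show by descending induction on $m\ge1$ that $s$ vanishes on $T^qR\times T^rR$ whenever $q,r\ge0$ and $q+r=m$. This is clear for $m\ge2l$, and the case $m=1$ is the lemma. Assume it for $m+1$, and let $q+r=m$.

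*Reduction to monomials.* Let $a\in T^qR$ and $b,c\in T^rR$. Put $b'=b+c-abc$ and $c'=abc/(1-ab')$. Then $b'+c'-ab'c'=b+c$ and $c'\in T^{r+1}R$. So (S2) and the induction hypothesis give
$$s(a,b+c)=s(a,b')+s(a,c')=s(a,b)+s(a,c).$$
By antisymmetry, $s$ is biadditive on $T^qR\times T^rR$. By the induction hypothesis again, it suffices to treat the pairs $(\alpha T^q,\beta T^r)$ with $\alpha,\beta\in k$. For these, (S0), (S1) and (4) give
$$s(\alpha T^q,\beta T^r)=s(\alpha,\beta T^m)+q\,s(T,\alpha\beta T^{m-1}).\tag{6}$$

*The first term.* Biadditivity, (S0) and (4) show that
$$s(f(\alpha),\beta T^m)=s(\alpha,f'(\alpha)\beta T^m)\qquad\text{for all } f\in\mathbb Z[X].$$
Since $k$ is separable and algebraic over its prime field, we can choose $f$ with $f(\alpha)=0\ne f'(\alpha)$. As $\beta$ is arbitrary, $s(\alpha,\beta T^m)=0$ for all $\alpha,\beta\in k$.

*The second term.* By (S0) and (6), applied with $q=m$,
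$$0=s(\alpha T^m,1)=m\,s(T,\alpha T^{m-1}).$$
If $m\ne0$ in $k$, we are done. Otherwise $k$ is finite of characteristic $p$, and we can write $m=pe$ and $\alpha=\gamma^p$. In characteristic $p$, formula (5) reads $p\,s(a,b)=s(a,a^{p-1}b^p)$. Hence
$$s(T,\alpha T^{m-1})=p\,s(T,\gamma T^{e-1})=0.\qquad∎$$

## 5. Lifting the congruence subgroup

Let $K$ be the kernel of the surjection $SL_n(R)\to SL_n(k)$.

**Lemma 4.** *If all the $s_{ij}$ vanish, then $E$ has a normal subgroup $X$ that maps isomorphically onto $K$.*

*Proof.* By hypothesis, $h_{i,i+1}(a,b)=\eta_i(1-ab)$ for a function $\eta_i:1+\mathfrak m\to D$. By (3), $\eta_i$ is a homomorphism. By (2), its values are central in $D$. The products $\eta_1(u_1)\cdots\eta_{n-1}(u_{n-1})$ therefore form a group $\Delta$, which maps isomorphically onto the diagonal subgroup of $K$.

Let $U^\pm_{\mathfrak m}$ consist of the elements of $U^\pm$ with image in $K$, and put
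$$X=U^-_{\mathfrak m}\,\Delta\,U^+_{\mathfrak m}.$$
By Gaussian elimination, each matrix in $K$ is uniquely a product of a lower unitriangular, a diagonal and an upper unitriangular matrix, all in $K$. So the set $X$ maps bijectively onto $K$.

We claim that $X$ is invariant under conjugation. The group $E$ is generated by $A$ and the elements $x_{i,i+1}(a)$ and $x_{i+1,i}(a)$ with $a\in R$, so it suffices to conjugate by these.

Let $x=x_{i,i+1}(a)$ and $g=y\delta z\in X$. Write $y=y'x_{i+1,i}(-b)$, where $b\in\mathfrak m$ and $y'$ is a product of elements $x_{rs}(c)$ with $c\in\mathfrak m$, $r>s$ and $(r,s)\ne(i+1,i)$. Then $xy'x^{-1}\in U^-_{\mathfrak m}$, by (R). With $u=1-ab$, formula (1) gives
$$xgx^{-1}=(xy'x^{-1})\,x_{i+1,i}(-b/u)\;\eta_i(u)\;x_{i,i+1}(a/u)\,\delta\,z\,x^{-1}\ \in\ U^-_{\mathfrak m}\,\Delta\,U^+ .$$
The image of $xgx^{-1}$ lies in $K$, so its $U^+$-factor lies in $U^+_{\mathfrak m}$. Thus $xgx^{-1}\in X$.

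The case $x=x_{i+1,i}(b)$ is symmetric. Write $z=x_{i,i+1}(a)z'$, where $a\in\mathfrak m$ and $z'$ has no factor in position $(i,i+1)$. Then (R) and (1) give $xgx^{-1}\in U^-\Delta U^+_{\mathfrak m}$, and hence $xgx^{-1}\in X$. This proves the claim.

The set $X$ is stable under left multiplication by $U^-_{\mathfrak m}$, and under right multiplication by $\Delta$ and $U^+_{\mathfrak m}$. By the claim, $gX=Xg$ for all $g\in E$. So $X$ is stable under the group generated by these three subgroups. Since $1\in X$, it equals that group. ∎

## 6. Proof of the theorem

Suppose that $(n,k)$ is not exceptional. Let $E$ be a central extension of $SL_n(k[T]/(T^l))$ by $A=k$. We must show that it splits.

**The case $l=1$.** Suppose $k$ is finite of characteristic $p$. The upper unitriangular group is a Sylow $p$-subgroup of $SL_n(k)$, and $U^+$ splits the extension over it. So $E$ splits.

Suppose $k$ is a number field. Lemma 1 gives a homomorphism $St_n(k)\to E$ over $SL_n(k)$. It sends the kernel of $St_n(k)\to SL_n(k)$ into $A$. That kernel is torsion by the Fact, and $A$ is torsion-free. So the homomorphism descends to a splitting $SL_n(k)\to E$.

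**General $l$.** Lemmas 3 and 4 give a normal subgroup $X$ of $E$ with $X\cap A=1$ and image $K$. Then $E/X$ is a central extension of $SL_n(k)$ by $A$. By the case $l=1$, the subgroup $A$ has a complement in $E/X$. The preimage of this complement is a complement to $A$ in $E$. So $E$ splits.

**The exceptional pairs.** The perfect groups $SL_3(\mathbb F_2)$, $SL_3(\mathbb F_4)$ and $SL_4(\mathbb F_2)$ have Schur multipliers $\mathbb Z/2$, $(\mathbb Z/4)^2$ and $\mathbb Z/2$, respectively [St2, Theorem 1.1]. For example, $SL_2(\mathbb F_7)$ is a nonsplit double cover of $SL_3(\mathbb F_2)$. In each case
$$H^2(SL_n(k),k)=\operatorname{Hom}(H_2(SL_n(k),\mathbb Z),k)\ne0 .$$
Reduction modulo $T$ is split by the constant matrices. So this group injects into every term of the direct system, and hence into the limit. ∎

## 7. A by-product

The same argument gives the odd-prime case of the final theorem of [K1], without the congruence subgroup property or any information about $SL_n(\mathbb Z)$.

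**Corollary.** *If $p$ is an odd prime and $n\ge3$, then $H^2(SL_n(\mathbb Z/p^l),\mathbb F_p)=0$ for all $l\ge1$. Hence $H^2_{\rm cts}(SL_n(\mathbb Z_p),\mathbb F_p)=0$.*

*Proof.* Only Lemma 3 needs a replacement. Represent $a\in\mathfrak m$ by a nonzero multiple of $p$, and put $b_N=(1-(1-a)^N)/a$. By (5) and (S0), $s(a,b_N)=N\,s(a,1)=0$. Since $p$ is odd, $b_N-b_M$ has the same $p$-adic valuation as $N-M$. So the $b_N$ run through all residues modulo $p^l$. Thus $s$ vanishes on $\mathfrak m\times R$, and by antisymmetry it vanishes everywhere. Now conclude as in §6. ∎
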